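\documentclass[12pt,leqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Sharp dimension doubling]{The sharp form of dimension doubling for planar Brownian motion}
\author{Claude}
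\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal gauge in Kaufman's dimension-doubling theorem. To every gauge \(h\) with \(\liminf_{t\to0^+}h(t)\log(1/t)=0\) we attach an explicit gauge \(h^\sharp\), and we prove that planar Brownian motion almost surely satisfies \(\HH^h(E)\leqslant C\HH^{h^\sharp}(B(E))\) for all time sets \(E\). The gauge \(h^\sharp\) is optimal for every \(h\) that dominates some power \(t^{1-\varepsilon}\), with no regularity assumption, and for all regular gauges of dimension one. In the first case, for an arbitrary gauge \(g\), every set of positive \(h\)-measure has an image of positive \(g\)-measure if and only if \(h^\sharp=O(g)\). Taylor's question on level sets and the Ray--Taylor gauge of the path are the two endpoints of this result.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kaufman \cite{Kaufman} proved that planar Brownian motion doubles the Hausdorff dimension of all time sets simultaneously; see \cite{HP,Zhan} for other processes. Dimension does not register the many returns of the path to a small disk, but Hausdorff measure does. A sharp form of Kaufman's theorem must therefore compare pairs of gauges.

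Let \(B\) be standard planar Brownian motion. Given gauges \(h\) and \(g\), we ask whether, with probability one,
\begin{equation}\label{eq:question}
 \HH^h(E)>0\quad\Longrightarrow\quad\HH^g(B(E))>0
 \qquad\text{for every }E\subseteq[0,\infty).
\end{equation}
The set \(E\) may depend on the path. Perkins and Taylor \cite{PT} studied this question for products of powers and logarithms, mainly for transient stable processes. In the plane, the classical covering argument loses about two powers of the logarithm. The thick points of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} show that the underlying estimate for a single disk has the right order.

Two extreme cases are known exactly. The first is \(h(t)=t\). Ray \cite{Ray} and Taylor \cite{Taylor64} showed that there is \(c_T\in(0,\infty)\) such that, for each bounded interval \(J\), almost surely
\begin{equation}\label{eq:RT}
 \HH^\varphi(B(J))=c_T|J|,\qquad
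 \varphi(r)=r^2\log(1/r)\log\log\log(1/r).
\end{equation}
In the second case \(B(E)\) is a single point. Taylor \cite[Problem~5]{Taylor86} asked for which \(h\) all level sets \(L_x=\{t:B_t=x\}\) are \(\HH^h\)-null. After the work of Cammarota and M\"orters \cite{CM}, Zhao and Zhao \cite[Theorem~1.1]{ZZ} proved that this happens if and only if
\[
 \Lambda(h)=\liminf_{t\to0^+}h(t)\log(1/t)=0.
\]
Thus \eqref{eq:question} fails for every \(g\) when \(\Lambda(h)>0\). We treat the range between these extremes, where we know of no earlier optimality result in the plane.

By a gauge we mean a nondecreasing, right-continuous function that vanishes at \(0\) and is positive to the right of \(0\). We write \(\HH^g_\delta(A)\) for the infimum of \(\sum_ig(\diam U_i)\) over countable covers of \(A\) by sets of diameter less than \(\delta\), and \(\HH^g=\lim_{\delta\to0^+}\HH^g_\delta\). A \emph{time gauge} is a gauge \(h\) on \([0,\infty)\) for which \(q(t)=h(t)/t\) is nonincreasing. This is only a normalization. Subdividing intervals shows that replacing \(h(t)\) by \(t\inf_{u\leqslant t}h(u)/u\) changes \(\HH^h\) on the line by at most a factor of two; if the infimum is zero, then \(\HH^h\) vanishes.

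For a time gauge \(h\), put
\[
 a_n=h(4^{-n}),\qquad q_n=4^na_n,\qquad
 b_n=\log(q_n/q_0)+\log\log(n+16).
\]
For \(n\geqslant2\), let \(\DD_n=\{1,2,4,8,\ldots\}\cap[1,n/2]\), and define
\begin{equation}\label{eq:theta}
 \theta_n=\min_{\varnothing\ne\cP\subseteq\DD_n}
 \frac{\max_{\ell\in\cP}a_{n-\ell}/\ell}{\log(1+|\cP|)},\qquad
 \psi_n=nb_n\theta_n,\qquad
 G_n=\min_{2\leqslant m\leqslant n}\psi_m .
\end{equation}
Informally, \(nb_n\) is the largest relevant number of visits to a square of side \(2^{-n}\), and \(\theta_n\) is the cost per visit of the cheapest cover of these visits. If \(\Lambda(h)=0\), then \(G_n\to0\) by Lemma~\ref{lem:gauge}, and
\[
 h^\sharp(r)=G_n,\qquad 2^{-n-1}\leqslant r<2^{-n},
\]
defines a gauge. We prove that it is optimal under any one of the following conditions, in which \(A\) and \(\varepsilon\) are positive constants.
\begin{itemize}
\item[(A)] \(h(t)\geqslant t^{1-\varepsilon}\) for all small \(t\).
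\item[(B)] \(\log q_n=o(n)\), and \(\log q_{2n}+\log\log n\leqslant A\log q_n\) for all large \(n\).
\item[(C)] \(q_{2n}\leqslant Aq_n\) and \(q_n\leqslant(\log n)^A\) for all large \(n\).
\end{itemize}
Condition (A) involves no regularity. Every logarithmico-exponential time gauge satisfies one of the three conditions; see Section~\ref{sec:explicit}.

\begin{theorem}\label{thm:optimal}
There exist an absolute constant \(C_0\) and an event \(\Omega_*\) of probability one on which the following hold for every time gauge \(h\) with \(\Lambda(h)=0\).
\begin{enumerate}
\item \(\HH^h(E)\leqslant C_0\HH^{h^\sharp}(B(E))\) for every \(E\subseteq[0,\infty)\).
\item If \(h\) satisfies \textup{(A)}, \textup{(B)} or \textup{(C)}, then every nondegenerate time interval contains a compact set \(E\) with
\[
 0<\HH^h(E)<\infty,\qquad0<\HH^{h^\sharp}(B(E))<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
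Part (i) with \(E=L_x\) is the vanishing half of the answer to Taylor's question. With \(h(t)=t\), it is the lower bound in \eqref{eq:RT}, up to the constant.
\end{remark}

We next classify pairs of gauges. For an interval \(I\), let \(\mathcal K_I(h,g)\) be the infimum of all \(K\) such that \(\HH^h(E)\leqslant K\HH^g(B(E))\) for every \(E\subseteq I\). Put
\[
 \Lambda(h,g)=\limsup_{r\to0^+}h^\sharp(r)/g(r).
\]

\begin{theorem}\label{thm:pairs}
On \(\Omega_*\), let \(h\) be a time gauge with \(\Lambda(h)=0\) that satisfies \textup{(A)} or \textup{(B)}. There is a deterministic \(c_h>0\) such that the following hold for every gauge \(g\) and every nondegenerate time interval \(I\).
\begin{enumerate}
\item The implication \eqref{eq:question} holds if and only if \(\Lambda(h,g)<\infty\).
\item \(c_h\Lambda(h,g)\leqslant\mathcal K_I(h,g)\leqslant C_0\Lambda(h,g)\).
\item If \(\Lambda(h,g)=\infty\), then \(I\) contains a compact set \(E\) with \(\HH^h(E)>0\) and \(\HH^g(B(E))=0\).
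\end{enumerate}
\end{theorem}

Brownian scaling alone would suggest the gauge \(h(r^2)\). The true loss is largest for powers and decreases toward both endpoints.

\begin{theorem}\label{thm:table}
For the following gauges, \(h^\sharp\) is optimal in the sense of Theorem~\ref{thm:optimal}, and \(h^\sharp(r)/h(r^2)\) has the stated order as \(r\to0^+\).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 h(t)&\text{parameters}&h^\sharp(r)/h(r^2)\\ \hline
 \log^{-\alpha}(1/t)&\alpha>1&\log(1/r)\\
 \exp(-\log^\alpha(1/t))&0<\alpha<1&\log^{1+\alpha}(1/r)\\
 t^\alpha\log^\gamma(1/t)&0<\alpha<1,\ \gamma\in\RR&\log^2(1/r)\\
 t\exp(\log^\alpha(1/t))&0<\alpha<1&\log^{1+\alpha}(1/r)\\
 t\log^\gamma(1/t)&\gamma>0&\log(1/r)\log\log(1/r)\\
 t(\log\log(1/t))^\gamma&\gamma\geqslant0&\log(1/r)\log\log\log(1/r)
\end{array}
\]
\end{theorem}

\begin{remark}
In the third row, the inequality is of the classical type, and the point is that it is attained. For irregular gauges, covers by intervals of one length do not give the right answer. Cammarota and M\"orters \cite[Section~4]{CM} expected that adapting the lengths would gain a triple logarithm for level sets, which \cite{ZZ} disproved. The gain does occur for other gauges, and the denominator in \eqref{eq:theta} measures it; see Proposition~\ref{prop:example}.
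\end{remark}

\begin{remark}
We do not prove optimality for the irregular gauges outside (A)--(C). Under (C) alone, we give no criterion for an arbitrary \(g\). We do not identify the best constants; in particular, we do not compute the maximal level-set mass of \cite{ZZ}.
\end{remark}

Section~\ref{sec:covers} proves the inequality. We use the delayed visits of \cite{CM,ZZ}, and we lower the cost of a cover on unusually dense runs of visits, as in the study of exact gauges \cite{Taylor64,FP}. In Section~\ref{sec:packets}, we construct measures that put the largest possible mass in the preimage of a small square. Under (A), the input is the existence of many large level sets, proved in \cite{ZZ}. Under (B), we use a first moment, and under (C), we use \eqref{eq:RT}. In Section~\ref{sec:extremal}, a greedy selection and a nested construction produce the extremal sets, in the spirit of mass transference \cite{BV}. Section~\ref{sec:explicit} contains the examples.

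\section{Preliminaries and adaptive covers}\label{sec:covers}

The letters \(c,C\) denote positive absolute constants that may change from line to line. We write \((\FF_t)\) for the Brownian filtration, \(\PP_z\) for the law with starting point \(z\), and \(|F|\) for the Lebesgue measure of \(F\subseteq\RR\). The letter \(t_0\) denotes a positive integer time horizon. The threshold in the phrase ``for large \(n\)'' may depend on \(t_0\) and on the path.

\begin{lemma}\label{lem:gauge}
Let \(h\) be a time gauge and \(n\geqslant2\).
\begin{enumerate}
\item \(1\leqslant b_n\leqslant Cn\), \(\theta_n\leqslant6a_n\), and \(\ell\theta_n\leqslant2a_{n-\ell}\) for \(\ell\in\DD_n\).
\item \(\psi_n\leqslant Cna_{\lceil n/2\rceil}\). In particular, \(G_n\to0\) if \(\Lambda(h)=0\).
\item If \(\cP\) attains the minimum in \eqref{eq:theta}, then \(\max\cP\leqslant Cb_n\).
\item The \(j\)th smallest of the numbers \(a_{n-\ell}/(\ell\theta_n)\), \(\ell\in\DD_n\), is at least \(\log(1+j)\).
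\end{enumerate}
\end{lemma}
\begin{proof}
Since \(a_n\leqslant a_{n-1}\leqslant4a_n\), we have \(1\leqslant q_n/q_0\leqslant4^n\). Taking singletons in \eqref{eq:theta} gives the rest of (i). The choice \(\ell=\max\DD_n>n/4\) gives \(n\theta_n\leqslant8a_{\lceil n/2\rceil}\). Since \(\Lambda(h)=0\) implies \(\liminf na_n=0\), this proves (ii). For \(\ell\) in a minimizing set \(\cP\),
\[
 4^{\ell-n}q_0/\ell\leqslant a_{n-\ell}/\ell\leqslant6a_n\log(1+|\cP|).
\]
Hence \(2^\ell\leqslant Ce^{b_n}\), which proves (iii). For (iv), take for \(\cP\) the indices of the \(j\) smallest numbers.
\end{proof}

A \emph{square of order \(n\)} is a closed dyadic square of side \(r=2^{-n}\). The visits to a square \(Q\) with \emph{delay} \(T\) are the finite stopping times
\[
 S_1=\inf\{t\geqslant0:B_t\in Q\},\qquad
 S_{j+1}=\inf\{t\geqslant S_j+T:B_t\in Q\}.
\]
The \emph{visit intervals} \([S_j,S_j+T]\) cover \(B^{-1}(Q)\). Unless stated otherwise, the delay is \(r^2\).

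\begin{lemma}\label{lem:returns}
Let \(Q\) be a closed square of side \(r\), let \(r^2\leqslant T\leqslant T'\), and put \(\lambda(T)=\log(eT/r^2)\).
\begin{enumerate}
\item For \(z\in Q\),
\[
 c\,\lambda(T)/\lambda(T')\leqslant
 \PP_z\{B[T,T']\cap Q=\varnothing\}\leqslant C\lambda(T)/\lambda(T').
\]
\item For every \(y\in\RR^2\),
\[
 \PP_y\{B[T,T']\cap Q\ne\varnothing\}
 \geqslant\frac c{r^2\lambda(T')}\int_T^{T'}\PP_y(B_t\in Q)\dd t.
\]
\item The expected number of squares of order \(n\) that meet \(B[0,t_0]\) is at most \(Ct_04^n/n\).
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that \(r=1\) and that \(Q\) is centered at \(0\). Then \(Q\) lies between the disks of radii \(1/2\) and \(1\). The annulus formula \cite[Theorem~3.18]{MP} and Markov's inequality for the exit time from the disk of radius \(t^{1/4}\) give
\[
 \PP_y\{B[0,t]\cap Q=\varnothing\}
 \leqslant\frac{\log^+(2|y|)}{\log(2t^{1/4})}+t^{-1/2},\qquad t\geqslant1.
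\]
If \(T'\geqslant2T\), we take \(y=B_T\) and \(t=T'-T\) and integrate. Otherwise the upper bound is trivial.

For the lower bound, \(|B_T|\geqslant3\sqrt T\) with probability at least \(c\). The modulus then reaches \([3\sqrt{T'},\infty)\) before \(1\) with probability at least \(\log(3\sqrt T)/\log(3\sqrt{T'})\). From there, the path avoids \(Q\) for time \(T'\) with probability at least \(c\).

For \(z\in Q\), the integral \(\int_0^{T'}\PP_z(B_t\in Q)\dd t\) lies between \(cr^2\lambda(T')\) and \(Cr^2\lambda(T')\). The upper bound and the strong Markov property give (ii). For a square of order \(n\), the lower bound gives
\[
 cn4^{-n}\,\PP\{B[0,t_0]\cap Q\ne\varnothing\}\leqslant\int_0^{t_0+1}\PP(B_t\in Q)\dd t.
\]
Summing over \(Q\) proves (iii).
\end{proof}

\subsection{The cost of a visit}

An interval of length \(r^24^\ell\) is said to have \emph{span} \(\ell\). The \emph{weight} of a family of intervals is the sum of their spans. The next lemma does not involve a gauge.

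\begin{lemma}\label{lem:cover}
There is an absolute constant \(K_0\) such that the following holds almost surely for every \(t_0\) and all large \(n\). Let \(Q\) be a square of order \(n\) meeting \(B[0,t_0]\), let \(\varnothing\ne\cP\subseteq\DD_n\), and let \(N\geqslant K_0n\max\cP\). Then the first \(N\) visit intervals of \(Q\) have a cover with spans in \(\cP\) and weight at most \(K_0N/\log(1+|\cP|)\).
\end{lemma}
\begin{proof}
Write \(P=|\cP|\). We show that, given \(\FF_{S_1}\), a cover of weight \(CN/\log(1+P)\) exists outside an event of probability \(\exp(-cN/\max\cP)\). There are at most \(n\) sets \(\cP\). Lemma~\ref{lem:returns}(iii) and Borel--Cantelli then complete the proof when \(K_0\) is large.

By Lemma~\ref{lem:returns}(i) and successive quantile coupling, an extension of the probability space carries independent variables \(Y_j\), independent of \(\FF_{S_1}\), with
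\[
 S_{j+1}-S_j\leqslant r^24^{Y_j},\qquad\PP(Y_j>y)=\min\{1,C_1/y\}.
\]
Call \(j\) \emph{\(\ell\)-long} if \(Y_j>\ell/2\). This has probability at most \(2C_1/\ell\). Consider at most \(2^\ell\) consecutive indices, none of which is \(\ell\)-long except possibly the last. Their visit intervals fit in one interval of span \(\ell\). We can cut an arbitrary run of \(s\) indices after every \(\ell\)th index and after every \(\ell\)-long index. This gives a cover of weight at most
\begin{equation}\label{eq:fallback}
 \ell\bigl(\lceil s/\ell\rceil+X\bigr),
\end{equation}
where \(X\) is the number of \(\ell\)-long indices in the run. For \(s=N\), the binomial tail gives \(\PP(X>CN/\ell)\leqslant e^{-N/\ell}\). This settles the case of bounded \(P\).

We now assume that \(P\) exceeds a large absolute constant. Let \(u=\lfloor P^{1/4}\rfloor\) and \(d=\lfloor P^{1/2}\rfloor\). Let \(W\) be the largest power of two not exceeding \((\log P)/(16C_1)\). For \(1\leqslant p\leqslant d\), let \(\ell_p\) be the \((pu)\)th smallest element of \(\cP\). Then
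\[
 \ell_1\geqslant2^{u-1},\qquad\ell_{p+1}\geqslant2^u\ell_p,\qquad
 \ell_d\leqslant2^{-P/2}\max\cP.
\]
In particular, \(\ell_p\geqslant4C_1\), \(W\ell_p\leqslant2^{\ell_p}\), and \(W^3\ell_d\leqslant\max\cP\).

Partition the positive integers into consecutive \emph{\(p\)-blocks} of size \(W\ell_p\). These partitions are nested. After increasing \(N\) by at most a factor of two, we may assume that it is a multiple of \(W\ell_d\). A \(p\)-block is \emph{tight} if it contains no \(\ell_p\)-long index. This has probability at least \(e^{-4C_1W}\geqslant P^{-1/4}\). A tight \(p\)-block is covered by one interval of span \(\ell_p\). Thus the maximal tight blocks have total weight at most \(N/W\).

Call a \(1\)-block \emph{exposed} if none of the \(d\) blocks containing it is tight. In that case, one possibility is that for some \(p\geqslant2\) its \((p-1)\)-block contains an \(\ell_p\)-long index. Otherwise, for every \(p\), its \(p\)-block contains an \(\ell_p\)-long index outside its \((p-1)\)-block, where the \(0\)-block is empty. These last events are independent. Hence the probability of being exposed is at most
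\[
 2C_1dW2^{-u}+(1-P^{-1/4})^d\leqslant W^{-4}.
\]

We cover each exposed \(1\)-block \(\beta\) by \eqref{eq:fallback} with \(\ell=\ell_1\), at weight at most \(\ell_1(W+X_\beta)\). For a \(d\)-block, let \(Z\) be the average of \((W+X_\beta)\one_{\{\beta\text{ exposed}\}}\) over its \(1\)-blocks. Its exposed part then has weight at most \(\ell_dZ\). The variable \(X_\beta\) is binomial with mean at most \(2C_1W\). Cauchy--Schwarz and convexity give
\[
 \EE Z\leqslant C/W\leqslant1/4,\qquad\EE e^{Z/W}\leqslant C.
\]
For \(\xi=c/W^2\) with \(c\) small, it follows that \(\EE e^{\xi Z}\leqslant1+\xi/4+C\xi^2W^2\leqslant e^{\xi/2}\). The \(M=N/(W\ell_d)\) variables \(Z\) are independent. Their sum therefore exceeds \(M\) with probability at most
\[
 e^{-\xi M/2}\leqslant\exp(-cN/\max\cP).
\]
Outside this event, the total weight is at most \(2N/W\).
\end{proof}

\subsection{The number of visits}

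Let \(V(Q)\) be the number of visits to \(Q\) up to time \(t_0\). A union bound over all orders would replace \(\log\log n\) in \(b_n\) by \(\log n\). We avoid this loss by testing only a sparse sequence of orders.

\begin{lemma}\label{lem:heavy}
There is an absolute constant \(K_1\) such that the following holds almost surely for every \(t_0\) and every time gauge \(h\). Call a square \(Q\) of order \(n\) \emph{heavy} if \(V(Q)>K_1nb_n\). Let \(Z_m\) be the set of \(t\leqslant t_0\) for which \(B_t\) lies in a heavy square of order at least \(m\). Then \(\HH^h_\delta(Z_m)\to0\) as \(m\to\infty\), for every \(\delta>0\).
\end{lemma}
\begin{proof}
Put \(m_1=3\), \(d_i=\lceil m_i/\log m_i\rceil\), and \(m_{i+1}=m_i+d_i\). Then \(\log m_i\asymp\sqrt i\). We consider only large \(i\). For a square \(Q\) of order \(n\in[m_i,m_{i+1})\), let \(Q^*\) be the square of order \(m_i\) containing it. Let \(R_1,R_2,\ldots\) be the visits to \(Q^*\) with delay \(T_i=4^{d_i-m_i}\), and put \(N(Q^*)=\#\{j:R_j\leqslant t_0\}\). Lemma~\ref{lem:returns}(i) gives
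\begin{equation}\label{eq:Ntail}
 \PP\{N(Q^*)>k\}\leqslant\PP(R_1\leqslant t_0)\exp(-ck/\log m_i).
\end{equation}

Let \(V_j\) be the number of visits to \(Q\) in \([R_j,R_j+T_i)\). Since \(4^nT_i\leqslant4^{2d_i}\), each of these visits is the last one in that interval with conditional probability at least \(c/d_i\). Hence \(\EE(e^{cV_j/d_i}\mid\FF_{R_j})\leqslant e\). For \(\Sigma_k=V_1+\cdots+V_k\) and a suitable absolute constant \(C_2\), we obtain
\begin{equation}\label{eq:Vtail}
 \EE\bigl(\Sigma_k\one_{\{\Sigma_k>C_2d_ik\}}\mid\FF_{R_1}\bigr)\leqslant Cd_ie^{-k}.
\end{equation}
Note that \(V(Q)\leqslant\Sigma_k\) whenever \(k\geqslant N(Q^*)\).

Let \(K\) be a large absolute constant. For integers \(u\geqslant\log\log(n+16)\), put \(k(n,u)=\lceil Ku\log n\rceil\), and define
\begin{align*}
 \Xi(n,u)&=\sum_{Q\text{ of order }n}V(Q)\,
   \one\bigl\{V(Q)>C_2d_i\max\{N(Q^*),k(n,u)\}\bigr\},\\
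 \Xi^*(i,u)&=\sum_{Q^*\text{ of order }m_i}d_iN(Q^*)\,
   \one\{N(Q^*)>k(m_i,u)\}.
\end{align*}
We sum \eqref{eq:Vtail} over \(k\geqslant k(n,u)\), and use \eqref{eq:Ntail} and Lemma~\ref{lem:returns}(iii). This gives
\[
 \EE\,\Xi(n,u)\leqslant Ct_04^nn^{-Ku},\qquad
 \EE\,\Xi^*(i,u)\leqslant Ct_04^{m_i}Ku\,e^{-cKu}.
\]
Since \(\sum_i(\log m_i)^{-4}<\infty\), for large \(K\) we have almost surely
\begin{equation}\label{eq:series}
 \sum_{n,u}e^u4^{-n}\Xi(n,u)+\sum_{i,u}e^u4^{-m_i}\Xi^*(i,u)<\infty.
\end{equation}
In the second sum, \(u\geqslant\log\log(m_i+16)\). This event does not depend on \(h\).

Given \(h\), put \(u_n=\lceil b_n\rceil\). This sequence is nondecreasing, and \(a_n\leqslant q_0e^{u_n}4^{-n}\). Choose the absolute constant \(K_1\) so that \(C_2d_ik(n,u_n)\leqslant K_1nb_n\). If \(Q\) is heavy, then either \(Q\) contributes to \(\Xi(n,u_n)\), or \(N(Q^*)>k(m_i,u_{m_i})\). In the latter case, either \(Q^*\) contributes to \(\Xi(m_i,u_{m_i})\), or it contributes to \(\Xi^*(i,u_{m_i})\) and satisfies \(V(Q^*)\leqslant C_2d_iN(Q^*)\). The visit intervals of these contributing squares cover \(Z_m\). Their lengths tend to zero as \(m\to\infty\), and their \(h\)-cost is at most \(Cq_0\) times a tail of \eqref{eq:series}.
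\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\textup{(i)}]
We work on the events of Lemmas~\ref{lem:cover} and~\ref{lem:heavy}. Fix \(t_0\) and \(\delta>0\). Let \(Q\) be a square of large order \(m\) that is not heavy. Choose \(\cP\) attaining \(\theta_m\). By Lemma~\ref{lem:gauge}(iii), there is an integer \(N\leqslant Cmb_m\) with \(N\geqslant V(Q)\) and \(N\geqslant K_0m\max\cP\). An interval of span \(\ell\in\cP\) has \(h\)-cost \(a_{m-\ell}\leqslant\ell\theta_m\log(1+|\cP|)\). Lemma~\ref{lem:cover} therefore gives
\[
 \HH^h_\delta\bigl(B^{-1}(Q)\cap[0,t_0]\bigr)\leqslant K_0N\theta_m\leqslant C\psi_m.
\]

Choose \(m(n)\leqslant n\) with \(\psi_{m(n)}=G_n\). Since \(G_n\to0\), we have \(m(n)\to\infty\). A set with diameter in \([2^{-n-1},2^{-n})\) is covered by four squares of order \(m(n)\). Hence, for any \(m\), every cover \((U_j)\) of \(B(E)\) by sets of sufficiently small positive diameter satisfies
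\[
 \HH^h_\delta(E\cap[0,t_0])\leqslant\HH^h_\delta(Z_m)+4C\sum_jh^\sharp(\diam U_j).
\]
We take the infimum over these covers. We then let \(m\to\infty\), \(\delta\to0^+\), and \(t_0\to\infty\), in that order.
\end{proof}

\section{Packets from return times}\label{sec:packets}

Let \(h\) be a time gauge with \(\Lambda(h)=0\). A measure \(\mu\) on the time axis is \emph{\(K\)-regular} if \(\mu(I)\leqslant Kh(|I|)\) for all bounded intervals \(I\). A \emph{\(K\)-packet of order \(n\)} is a compactly supported probability measure \(\pi\) with bounded density such that
\[
 G_n\pi\text{ is }K\text{-regular},\qquad\diam B(\supp\pi)\leqslant K2^{-n}.
\]
A closed dyadic interval \(J\subseteq[0,\infty)\) is \emph{\(K\)-filled} by finitely many \(K\)-packets if they are supported in \(J\) and have a convex combination \(\nu\) for which \(h(|J|)\nu\) is \(K\)-regular. We will often use the following consequence of the monotonicity of \(q\):
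\begin{equation}\label{eq:uniform}
 h(|J|)\min\{1,|I|/|J|\}\leqslant h(|I|).
\end{equation}

\begin{proposition}\label{prop:filled}
On one event of probability one, the following hold for every time gauge \(h\) with \(\Lambda(h)=0\). The constant \(K\) is deterministic and depends only on \(h\).
\begin{enumerate}
\item Under \textup{(A)} or \textup{(B)}, each dyadic interval is \(K\)-filled by packets of order \(n\), for every sufficiently large \(n\).
\item Under \textup{(C)}, each dyadic interval is \(K\)-filled by packets of orders at least \(n\), for every \(n\).
\end{enumerate}
\end{proposition}

\subsection{Strands}

A \emph{profile} of order \(n\) is a vector \((p_\ell)_{\ell\in\DD_n}\) with entries in \(\{1,\ldots,n\}\) whose \(j\)th smallest entry is at least \(\log(1+j)\). There are \(e^{o(n)}\) profiles. This will allow us to treat all gauges on one event.

\begin{lemma}\label{lem:strand}
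For each \(\delta\in(0,1)\), there is \(K_\delta\geqslant1\) such that the following holds for large \(n\). Let \(p\) be a profile, let \(Q\) be a square of side \(r=2^{-n}\), and let \(z\in Q\). On an event in \(\FF_r\) of \(\PP_z\)-probability at least \(1-\delta\), there is a finite union \(F\subseteq[0,r]\) of closed intervals with
\[
 |F|=nr^2/K_\delta,\qquad\dist(B_t,Q)\leqslant K_\delta r\quad\text{for }t\in F,
\]
and \(|F\cap I|\leqslant K_\delta\ell p_\ell r^2\) for all \(\ell\in\DD_n\) and all intervals \(I\) with \(|I|\leqslant r^216^\ell\).
\end{lemma}
\begin{proof}
Let \(M=\lceil\kappa n\rceil\). By Lemma~\ref{lem:returns}(i), each gap \(S_{j+1}-S_j\) exceeds \(r/M\) with probability at most \(C/n\). For small \(\kappa=\kappa(\delta)\), we thus have \(S_{M+1}\leqslant r\) with probability at least \(1-\delta/2\).

Let \(D\) be a large integer, and put \(s_\ell=D\ell p_\ell\). Call \(j\leqslant M\) \emph{light} if \(|B_t-B_{S_j}|\leqslant Dr\) on the \(j\)th visit interval, and
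\[
 S_{j+s_\ell}-S_j>r^216^\ell\quad\text{for all }\ell\in\DD_n\text{ with }j+s_\ell\leqslant M.
\]
Each gap exceeds \(r^216^\ell\) with conditional probability at least \(c/\ell\). The displayed condition therefore fails with probability at most
\[
 \sum_\ell e^{-cDp_\ell}\leqslant\sum_{i\geqslant1}(1+i)^{-cD}.
\]
Choose \(D\) so that each index fails to be light with probability at most \(\delta/4\). By Markov's inequality, at least half of the indices are light with probability at least \(1-\delta/2\).

Suppose that both events occur; their intersection lies in \(\FF_r\). The light visit intervals have total length at least \(\kappa nr^2/2\). Let \(|I|\leqslant r^216^\ell\). The condition at the first light \(j\) with \(S_j\in I\) shows that at most \(s_\ell\) light visits start in \(I\). Hence the light intervals meet \(I\) in length at most \((s_\ell+1)r^2\). We take \(K_\delta=\max\{2/\kappa,2D\}\), and let \(F\) be the initial part of their union of length \(nr^2/K_\delta\).
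\end{proof}

A \emph{strand} of \(Q\) is a visit interval \([R_j,R_j+r]\) for the delay \(r\). Given \(\delta\) and a profile, the strand is \emph{good} if the event of Lemma~\ref{lem:strand} occurs for the path restarted at \(R_j\). It then contains a set \(F\) as in the lemma. We write \(\upsilon_F\) for normalized Lebesgue measure on \(F\).

For a gauge \(h\), we always use \(p_\ell=\min\{n,\lceil a_{n-\ell}/(\ell\theta_n)\rceil\}\). This is a profile by Lemma~\ref{lem:gauge}(iv). With this choice, every interval \(I\) satisfies
\begin{equation}\label{eq:strand}
 n\theta_n\upsilon_F(I)\leqslant24K_\delta^2\,h(|I|).
\end{equation}
Indeed, the left side equals \(K_\delta\theta_n|F\cap I|/r^2\), and we may assume that \(|I|\leqslant r\). If \(|I|\leqslant4r^2\), we use \(\theta_n/r^2\leqslant6q_n\leqslant24q(|I|)\). Otherwise \(r^24^\ell\leqslant|I|\leqslant r^216^\ell\) for some \(\ell\in\DD_n\), and we use
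\[
 \ell p_\ell\theta_n\leqslant a_{n-\ell}+\ell\theta_n\leqslant3a_{n-\ell}\leqslant3h(|I|).
\]

\subsection{Gauges of dimension less than one}

\begin{lemma}\label{lem:fewbad}
For each \(\beta>0\), there is \(\delta>0\) such that the following holds almost surely for every \(t_0\) and all large \(n\). For every profile and every square of order \(n\), at most \(\beta n\) of the strands starting by time \(t_0\) fail to be good.
\end{lemma}
\begin{proof}
Condition on the path up to the first visit to the square. By Lemma~\ref{lem:returns}(i), each strand is the last to start by time \(t_0\) with conditional probability at least \(c\). For an absolute integer \(D\), there are thus more than \(Dn\) such strands with probability at most \(e^{-2n}\). By the strong Markov property, more than \(\beta n\) of the first \(Dn\) strands fail with probability at most \(2^{Dn}\delta^{\beta n}\). This is at most \(e^{-2n}\) for small \(\delta\). Lemma~\ref{lem:returns}(iii) and Borel--Cantelli now apply, since \(\sum_n4^ne^{o(n)}e^{-2n}<\infty\).
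\end{proof}

Write \(h_0(t)=1/\log(1/t)\). We use the following consequence of \cite[Theorem~1.3]{ZZ}. For each \(\eta>0\), there is \(m_*>0\) such that almost surely
\begin{equation}\label{eq:ZZ}
 \dim_{\mathrm H}\{x:\HH^{h_0}(L_x\cap[0,1])>m_*\}>2-\eta.
\end{equation}
We also use Frostman's lemma \cite[Chapter~II]{Carleson}. For a gauge \(f\), a compact set \(X\) in \(\RR\) or \(\RR^2\) carries a measure of mass at least \(c\HH^f_\infty(X)\) that gives mass at most \(f(\rho)\) to every set of diameter \(\rho\).

\begin{proof}[Proof of Proposition~\ref{prop:filled} under \textup{(A)}]
Choose a rational \(\eta\in(0,1/2)\) with \(h(t)\geqslant t^{1-2\eta}\) for small \(t\). Put \(s=2-\eta\) and \(\alpha=(1-\eta)/s<1/2\). The events below and the constants \(C_\eta\) depend only on \(\eta\).

We first locate many large level sets. For a continuous path \(\gamma\) on \([0,1]\) and small \(\zeta>0\), let
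\[
 X_\zeta(\gamma)=\{x:\HH^{h_0}_\zeta(\gamma^{-1}\{x\})\geqslant m_*\}.
\]
By \cite[Lemma~2.2]{ZZ}, this set is compact and has a closed graph in \((\gamma,x)\). Hence \(\HH^s_\infty(X_\zeta(\gamma))\) is upper semicontinuous. Call \(\gamma\) \emph{successful} if this content is at least \(\zeta\) and \(\gamma\) is \(\alpha\)-H\"older with constant \(1/\zeta\). By \eqref{eq:ZZ}, we can fix \(\zeta\) so that Brownian motion is successful with probability at least \(1/2\).

Divide a dyadic interval \(J\) into dyadic windows of length \(w\). The rescaled increments on these windows are independent Brownian motions. By Hoeffding's inequality and Borel--Cantelli, almost surely at least a quarter of the windows are successful, for every \(J\) and all small \(w\). We fix such a \(w\), small in terms of \(J\) and \(h\).

Let \(J'\) be a successful window. Frostman's lemma and scaling give a probability measure \(\sigma\) on a compact set \(X\subseteq\RR^2\) such that
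\begin{equation}\label{eq:sigma}
 \sigma(U)\leqslant C_\eta(\diam U/\sqrt w)^s,\qquad
 \diam B(I)\leqslant C_\eta\sqrt w\,(|I|/w)^\alpha\quad\text{for }I\subseteq J'.
\end{equation}
For \(x\in X\), cut the rescaled window into equal intervals of length less than \(\zeta\), and apply Frostman's lemma to the part of the level set in each. The resulting masses add up to at least \(cm_*\). We normalize and scale back, noting that \(\log(w/|I|)\geqslant\frac12\log(1/|I|)\) for \(|I|\leqslant w^2\). This gives a probability measure \(\nu_x\) on \(L_x\cap J'\) with
\begin{equation}\label{eq:nux}
 \nu_x(I)\leqslant C_*/\log(1/|I|)\quad\text{for }|I|\leqslant w_0.
\end{equation}
Here \(C_*=C/m_*\), and \(w_0\in(0,1/16)\) depends only on \(w\) and \(\zeta\).

We now turn these measures into packets. Take \(\delta\) from Lemma~\ref{lem:fewbad} with \(\beta=1/(8C_*)\). Let \(n\) be large and \(r=2^{-n}\). For each square \(Q\) of order \(n\) meeting \(X\), choose \(x\in X\cap Q\). The strands of \(Q\) cover \(L_x\), and each has \(\nu_x\)-mass at most \(2C_*/n\). At most two of them overlap \(J'\) without being contained in it. The good strands contained in \(J'\) therefore carry mass at least \(1/2\). Let \(\pi_Q\) be the average of their measures \(\upsilon_F\), with weights proportional to their \(\nu_x\)-masses.

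We check the regularity of \(G_n\pi_Q\) in three ranges. An interval with \(|I|\leqslant r\) meets at most three strands. Since \(G_n\leqslant Cn^2\theta_n\), \eqref{eq:strand} gives
\[
 G_n\pi_Q(I)\leqslant C_\eta\frac{G_n}{n^2\theta_n}h(|I|)\leqslant C_\eta h(|I|).
\]
If \(r\leqslant|I|\leqslant w_0/3\), let \(m\) be the least integer with \(4^{-m}\leqslant|I|\). Then \(2m-1\leqslant n\). The strands meeting \(I\) lie in an interval of length \(3|I|\), so \(\pi_Q(I)\leqslant C_\eta/m\) by \eqref{eq:nux}. Lemma~\ref{lem:gauge}(ii) gives
\[
 G_n\pi_Q(I)\leqslant C_\eta\psi_{2m-1}/m\leqslant C_\eta a_m\leqslant C_\eta h(|I|).
\]
For longer intervals, we use \(G_n\leqslant h(w_0/3)\), which holds for large \(n\). Thus \(\pi_Q\) is a \(C_\eta\)-packet of order \(n\).

Finally, we average the packets. Put \(\nu_{J'}=\sum_Q\sigma(Q)\pi_Q\), where we use half-open squares for the weights. If \(\pi_Q(I)>0\), then \(Q\) lies within distance \(K_\delta r\) of \(B(I)\). For \(I\subseteq J'\) with \(|I|\geqslant r^2\), \eqref{eq:sigma} bounds the total weight of these squares by \(C_\eta(|I|/w)^{1-\eta}\). Hence
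\begin{equation}\label{eq:average}
 \nu_{J'}(I)\leqslant C_\eta(|I|/w)^{1-\eta}.
\end{equation}
For large \(n\), each \(\pi_Q\) has density at most \(r^{-2}\). Enlarging a shorter interval to length \(r^2\) shows that its mass is at most \(C_\eta(r^2/w)^{1-\eta}|I|/r^2\). Thus \eqref{eq:average} holds for all \(I\subseteq J'\).

Let \(\nu\) be the average of \(\nu_{J'}\) over the successful windows. Each has weight at most \(4w/|J|\). For \(|I|\geqslant w\), we get \(\nu(I)\leqslant12|I|/|J|\), and \eqref{eq:uniform} applies. For \(|I|<w\),
\[
 h(|J|)\nu(I)\leqslant C_\eta q(|J|)|I|^{1-\eta}\leqslant|I|^{1-2\eta}\leqslant h(|I|),
\]
provided that \(w\) was chosen small enough.
\end{proof}

\subsection{Gauges of dimension one}

Under (B), we use squares with about \(b_n\) strands. The next lemma bounds from below the proportion of time spent near such squares.

\begin{lemma}\label{lem:rich}
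There are absolute constants \(\delta\) and \(C_3\geqslant1\) such that the following holds almost surely for every \(t_0\) and all large \(n\). Fix a profile, an integer \(1\leqslant k\leqslant n/(20C_3)\), and a dyadic interval \(I'\subseteq[0,t_0]\) of length \(4^{-\lfloor n/8\rfloor}\). There are finitely many sets \(\Phi_j\subseteq I'\), each the union of the sets \(F\) of \(k\) good strands of one square of side \(2^{-n}\), such that
\[
 \sum_j\one_{\Phi_j}\leqslant C_3,\qquad\sum_j|\Phi_j|\geqslant e^{-C_3k}|I'|.
\]
Here the strands may be counted from a later starting time, and the squares need not be dyadic.
\end{lemma}
\begin{proof}
Divide \(I'\) into windows of length \(T=4^{-\lfloor n/4\rfloor}\geqslant r^{1/2}\). In each window, restart the path at the left endpoint, and use the grid of side \(r\) anchored at the starting position. At least \(cT/r^2\) squares \(Q\) of this grid lie within distance \(\sqrt T\) of that position. By Lemma~\ref{lem:returns}(ii), each is hit by time \(T/2\) with probability at least \(c/n\).

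The same lemma shows that a path started in \(Q\) returns to \(Q\) during \([r,r^{3/4}]\) with probability at least \(2\delta\), for an absolute \(\delta>0\). We use this \(\delta\) to define good strands. Call \(Q\) \emph{rich} if \(R_1\leqslant T/2\) and, for each \(j\leqslant k\), the \(j\)th strand is good and \(R_{j+1}-R_j\leqslant r^{3/4}\). By the strong Markov property, \(Q\) is rich with probability at least \(c\delta^k/n\). Since \(kr^{3/4}\leqslant T/2\), this event is determined inside the window.

For each rich square, let \(\Phi\) be the union of its \(k\) sets \(F\). A position \(B_t\) lies within distance \(K_\delta r\) of a bounded number of squares, so these unions have bounded overlap. The sum of their lengths in one window is thus at most \(CT\). Its expectation is at least
\[
 \frac{cT}{r^2}\cdot\frac{\delta^k}n\cdot\frac{knr^2}{K_\delta}\geqslant2e^{-C_3k}T
\]
for a suitable \(C_3\). There are at least \(4^{n/8-1}\) independent windows in \(I'\). By Hoeffding's inequality, the assertion fails with probability at most
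\[
 \exp(-ce^{-2C_3k}4^{n/8})\leqslant\exp(-ce^{n/20}).
\]
This is summable over \(n\), \(k\), \(I'\), and the profiles.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filled} under \textup{(B)}]
Condition (B) gives \(q_n\to\infty\), \(b_n=o(n)\), and \(b_n\leqslant A'\log q_{\lfloor n/8\rfloor}\) for some \(A'\) and large \(n\). Put \(k=\lceil b_n/(2A'C_3)\rceil\). Then Lemma~\ref{lem:rich} applies for large \(n\), and
\begin{equation}\label{eq:budget}
 e^{C_3k}\leqslant e^{C_3}q_{\lfloor n/8\rfloor}^{1/2}.
\end{equation}

Each \(\upsilon_{\Phi_j}\) is a packet of order \(n\). Indeed, for \(|I|\leqslant r\), \eqref{eq:strand} gives
\[
 G_n\upsilon_{\Phi_j}(I)\leqslant C(b_n/k)h(|I|)\leqslant CA'h(|I|).
\]
For longer intervals and large \(n\), we use
\begin{equation}\label{eq:smallmass}
 G_n\leqslant Cn^2q_nr^2\leqslant q_0r\leqslant h(r).
\end{equation}

Divide \(J\) into intervals \(I'\) as in Lemma~\ref{lem:rich}. Let \(\nu\) give mass \(|I'|/|J|\) to each \(I'\), with density proportional to \(\sum_j\one_{\Phi_j}\) there. Then \(\nu\) is a convex combination of the packets. For \(|I|\geqslant|I'|\), we have \(\nu(I)\leqslant3|I|/|J|\), and \eqref{eq:uniform} applies. For \(|I|<|I'|\) and large \(n\), \eqref{eq:budget} gives
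\[
 h(|J|)\nu(I)\leqslant C_3e^{C_3k}q(|J|)|I|\leqslant q_{\lfloor n/8\rfloor}|I|\leqslant h(|I|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filled} under \textup{(C)}]
We work on the event that \eqref{eq:RT} holds for all dyadic \(J\). Cover \(B(J)\) by finitely many open sets \(U_i\) of arbitrarily small diameters with \(\sum_i\varphi(\diam U_i)\leqslant2c_T|J|\). Divide \(J\) into short closed intervals, and assign each to a set \(U_i\) containing its image. From the intervals assigned to \(U_i\), cut as many nonoverlapping pieces of length \(\varphi(\diam U_i)/(4c_T)\) as possible, each a finite union of closed intervals. The remainders have total length at most \(|J|/2\). By \eqref{eq:uniform}, normalized Lebesgue measure \(\nu\) on the union of all pieces makes \(h(|J|)\nu\) \(2\)-regular.

It remains to check that each piece \(F\) gives a packet. Suppose that \(F\) comes from \(U_i\) and \(2^{-n-1}\leqslant\diam U_i<2^{-n}\). Condition (C) gives \(b_n=O(\log\log n)\). Hence \(G_n\upsilon_F\) has density at most \(6na_nb_n/|F|=O(q_n)\), with a constant depending only on \(h\). For \(|I|\leqslant2^{-n}\), we have
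\[
 q_n\leqslant Aq_{\lceil n/2\rceil}\leqslant2Aq(|I|).
\]
For longer intervals, \eqref{eq:smallmass} applies. Thus \(\upsilon_F\) is a packet of order \(n\).
\end{proof}

\section{Extremal time sets}\label{sec:extremal}

Let \(\Omega_*\) be the intersection of the events of Lemmas~\ref{lem:cover} and~\ref{lem:heavy} and Proposition~\ref{prop:filled}. The remaining argument is deterministic. A filling may use many packets with tiny weights, so its image is too expensive to cover. We first select a few packets and use each at nearly its full mass.

\begin{lemma}\label{lem:selection}
Suppose that \(J\) is \(K\)-filled, that \(0<\kappa\leqslant h(|J|)\), and that \(G_n\leqslant\kappa\) for all orders \(n\) in the filling. There are packets \(\pi_1,\ldots,\pi_M\) of the filling, with orders \(n_1,\ldots,n_M\), such that \(\sum_iG_{n_i}\leqslant3\kappa\) and \(\bigcup_i\supp\pi_i\) carries a \(12K\)-regular measure of mass \(\kappa\) with bounded density.
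\end{lemma}
\begin{proof}
Let \(\nu\) be the convex combination in the filling. We build a measure \(\mu\), starting from \(\mu=0\). Call a dyadic interval \(I\subseteq J\) \emph{saturated} if \(\mu(I)\geqslant Kh(|I|)\), and let \(S\) be the union of the saturated intervals. As long as \(\mu(J)<\kappa/2\), summing over the maximal saturated intervals gives
\[
 \kappa\nu(S)\leqslant\sum_IKh(|I|)\leqslant\mu(J)<\kappa/2.
\]
Some packet \(\pi\), of order \(n\), therefore has \(\pi(S)<1/2\). We add the restriction of \(G_n\pi\) to \(J\setminus S\) to \(\mu\), and repeat.

A saturated interval gains no mass in this step, and any other interval \(I\) gains at most \(Kh(|I|)\). Thus \(\mu(I)\leqslant2Kh(|I|)\) for all dyadic \(I\) throughout. Each step adds mass between \(G_n/2\) and \(\kappa\). The procedure stops after finitely many steps, with
\[
 \kappa/2\leqslant\mu(J)\leqslant3\kappa/2,\qquad\sum_iG_{n_i}\leqslant2\mu(J).
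\]
We normalize \(\mu\) to mass \(\kappa\). Since every interval is covered by three dyadic intervals of no greater length, the result is \(12K\)-regular.
\end{proof}

\begin{proposition}\label{prop:extremal}
On \(\Omega_*\), let \(h\) be a time gauge with \(\Lambda(h)=0\) and \(q_n\to\infty\). Assume either that \(h\) satisfies \textup{(A)} or \textup{(B)} and \(\Lambda(h,g)>0\), or that \(h\) satisfies \textup{(C)} and \(g=h^\sharp\). Every dyadic interval \(J_0\) contains a compact set \(E\) with
\[
 \HH^h(E)\geqslant\frac{h(|J_0|)}{K_h},\qquad
 \HH^g(B(E))\leqslant\frac{K_h\,h(|J_0|)}{\Lambda(h,g)},
\]
where \(K_h\) depends only on \(h\).
\end{proposition}
\begin{proof}
Take \(K\geqslant1\) from Proposition~\ref{prop:filled}. Choose finite positive numbers \(\Lambda_j<\Lambda(h,g)\) converging to \(\Lambda(h,g)\). Call \(n\geqslant j\) \emph{\(j\)-admissible} if \(g(\rho)\leqslant G_n/\Lambda_j\) for some \(\rho\in[2^{-n-1},2^{-n})\). There are infinitely many such \(n\). When \(g=h^\sharp\), every large \(n\) is admissible. The image of the support of a \(K\)-packet of admissible order \(n\) is covered by \(K'\) open disks of diameter \(\rho\), where \(K'\) depends only on \(K\). Their \(g\)-cost is at most \(K'G_n/\Lambda_j\).

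We construct measures \(\mu_j\) of mass \(\kappa_0=h(|J_0|)\) with bounded densities, and open sets \(O_j\supseteq B(\supp\mu_j)\). Let \(\mu_0\) be uniform on \(J_0\), and let \(O_0=\RR^2\). Given \(\mu_j\) and \(O_j\), choose a dyadic partition of \(J_0\), finer than the preceding ones, whose closed intervals \(J\) of positive mass satisfy
\[
 \mu_j(J)\leqslant h(|J|),\qquad B(J)\subseteq O_j.
\]
This is possible because \(q_n\to\infty\) and \(B\) is continuous. Let \(E_j\) be the union of these intervals.

On each such \(J\), apply Proposition~\ref{prop:filled} with sufficiently large \(j\)-admissible orders. Replace \(\mu_j|_J\) by the measure of Lemma~\ref{lem:selection} with \(\kappa=\mu_j(J)\). This defines \(\mu_{j+1}\). Let \(O_{j+1}\) be the union of the disks for the selected packets. These disks have diameters less than \(2^{-j}\) and total \(g\)-cost at most \(3K'\kappa_0/\Lambda_j\).

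The compact sets \(E_j\) decrease. Put \(E=\bigcap_jE_j\). Since \(B(E)\subseteq O_j\) for all \(j\),
\[
 \HH^g(B(E))\leqslant3K'\kappa_0/\Lambda(h,g).
\]
Each replacement preserves the masses of the intervals of the current partition. By induction, \(\mu_j(I)\leqslant12Kh(|I|)\) for all dyadic \(I\), so every \(\mu_j\) is \(36K\)-regular. Time gauges are continuous. Hence a weak limit point of \((\mu_j)\) is a \(36K\)-regular measure of mass \(\kappa_0\) on \(E\), and \(\HH^h(E)\geqslant\kappa_0/(36K)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\textup{(ii)}]
If \(q_n\to\infty\), Proposition~\ref{prop:extremal} with \(g=h^\sharp\) gives a compact \(E\) with \(\HH^h(E)>0\) and \(\HH^{h^\sharp}(B(E))<\infty\). If \(q_n\) is bounded, then \(h(t)\asymp t\) and \(h^\sharp=O(\varphi)\). By \eqref{eq:RT}, any dyadic interval then has these two properties. Part (i) supplies the other two inequalities.
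\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For every finite \(\Lambda'>\Lambda(h,g)\), we have \(\HH^{h^\sharp}\leqslant\Lambda'\HH^g\). Theorem~\ref{thm:optimal}(i) thus gives the upper bound in (ii). Conditions (A) and (B) imply \(q_n\to\infty\). Proposition~\ref{prop:extremal} therefore gives (iii) and the lower bound in (ii), with \(c_h=K_h^{-2}\). Part (i) follows from (ii) and (iii).
\end{proof}

\section{Explicit gauges}\label{sec:explicit}

We first verify that logarithmico-exponential time gauges are covered. Put \(f(x)=\log q(4^{-x})\). All logarithmico-exponential functions are eventually monotone, so \(f(x)/x\) and \(f(x)/\log\log x\) have limits in \([0,\infty]\). If the first limit is positive, then (A) holds. If only the second is positive, then \(f(x)/x\) eventually decreases, which gives (B). If both vanish, then \(f(x)-\log\log x\) eventually decreases to \(-\infty\), which gives (C).

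\begin{proof}[Proof of Theorem~\ref{thm:table}]
Optimality follows from the preceding paragraph. Suppose that some \(\ell_0\in\DD_n\) satisfies
\[
 a_{n-\ell_0}\asymp a_n,\qquad
 a_{n-\ell}\gtrsim a_n\bigl(1+(\ell/\ell_0)^2\bigr)\quad\text{for }\ell\in\DD_n,
\]
with constants independent of \(n\). Then \(a_{n-\ell}/\ell\gtrsim(a_n/\ell_0)\max\{\ell/\ell_0,\ell_0/\ell\}\). Any set of \(P\) spans contains one for which this maximum is at least \(2^{(P-1)/2}\). Hence \(\theta_n\asymp a_n/\ell_0\).

The supposition holds with \(\ell_0\asymp n\) in the first row, with \(\ell_0\asymp n^{1-\alpha}\) in the second, and with \(\ell_0=1\) in the others. The order of \(b_n\) is \(n\) in the first three rows. It is \(n^\alpha\), \(\log n\), and \(\log\log n\) in the last three. In each case, \(\psi_n\asymp na_nb_n/\ell_0\) is comparable to a sequence that eventually decreases to zero. Thus \(G_n\asymp\psi_n\).
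\end{proof}

Let \(h^\flat\) be defined like \(h^\sharp\), with \(\min_{\ell\in\DD_n}a_{n-\ell}/\ell\) in place of \(\theta_n\). This is the gauge obtained by covering the visits to each square with intervals of a single length. By \eqref{eq:theta}, \(h^\flat(r)/h^\sharp(r)=O(\log\log\log(1/r))\).

\begin{proposition}\label{prop:example}
There is a time gauge \(h\) satisfying \textup{(A)} and \(\Lambda(h)=0\) for which
\[
 \limsup_{r\to0^+}\frac{h^\flat(r)}{h^\sharp(r)\log\log\log(1/r)}>0.
\]
\end{proposition}
\begin{proof}
For \(n\in\{10,10^2,10^3,\ldots\}\), put \(\gamma_n=2^{1-n/2}/n\) and
\[
 a_m=\begin{cases}
 \gamma_n(n-m),&n/2\leqslant m<n,\\
 \max\{2^{-m},4^{n-m}\gamma_n\},&n\leqslant m\leqslant2n.
 \end{cases}
\]
For all other \(m\), put \(a_m=2^{-m}\). Then \(2^{-m}\leqslant a_m\leqslant a_{m-1}\leqslant4a_m\). Interpolating \(\log h\) linearly in \(\log t\) gives a time gauge satisfying (A) and \(\Lambda(h)=0\), with \(b_m\asymp m\).

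At one of the chosen orders \(n\), we have \(a_{n-\ell}/\ell=\gamma_n\) for every \(\ell\in\DD_n\). Taking \(\cP=\DD_n\) gives
\[
 G_n\leqslant Cn^2\gamma_n/\log\log n.
\]
On the other hand, let \(\ell\in\DD_m\). If \(n/2\leqslant m\leqslant n\), then \(a_{m-\ell}/\ell\geqslant\gamma_n\). If \(2\leqslant m<n/2\), then \(a_{m-\ell}/\ell\geqslant2^{-m}\). In both cases, \(mb_ma_{m-\ell}/\ell\geqslant cn^2\gamma_n\). Hence \(h^\flat(2^{-n-1})\geqslant cn^2\gamma_n\).
\end{proof}

\end{document}
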